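\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,tikz-cd}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Kss}{\operatorname{Kss}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
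\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}

\title{A short proof of wall-crossing for K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's wall crossing theorems for K-stability and
K-moduli. The walls are shown to be finite in number and rational by a single
argument, which uses neither higher rank finite generation nor the
constructibility of delta invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

K-semistable log Fano pairs with fixed numerical invariants have a projective
good moduli space \cite{Jiang20,BLX22,Xu20,BX19,ABHLX20,BHLLX21,XZ20,LXZ22}.
This space depends on the coefficient of the boundary. For smoothable pairs with
boundary proportional to the anticanonical class, Ascher, DeVleming and Liu
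\cite{ADL24} showed that it changes only at finitely many rational values. Zhou
\cite{Zhou23} removed the smoothability assumption. Our purpose is to give a
shorter proof of Zhou's theorem from fewer inputs.

\begin{theorem}[{\cite[Theorems 1.1 and 4.5]{Zhou23}}]\label{thm:main}
Let $B$ be a normal scheme of finite type over $\bC$, and let $\mX\to B$ be a
$\bQ$-Gorenstein flat family of $d$-dimensional $\bQ$-Fano varieties with
$-K_{\mX/B}$ relatively ample. Let $\mD\sim_{\bQ,B}-K_{\mX/B}$ be an effective
$\bQ$-divisor whose components are flat over $B$. For rational $c\in[0,1]$, let
$B_c$ be the set of closed points $t$ such that $(\mX_t,c\mD_t)$ is
K-semistable.

There are rational numbers $0=c_0<c_1<\dots<c_{k+1}=1$ such that $B_c$ is
constant on each interval $(c_j,c_{j+1})$. More precisely, there are functions
$l,u\colon B(\bC)\to\{-\infty,c_0,\dots,c_{k+1}\}$ with
\[
B_c=\{t\mid l(t)\le c\le u(t)\}.
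\]
Consequently, for rational $0<\epsilon\ll1$,
\[
B_{c_j-\epsilon}=B_{c_j}\setminus\{l=c_j\}\quad(j\ge1),\qquad
B_{c_j+\epsilon}=B_{c_j}\setminus\{u=c_j\}\quad(j\le k).
\]
\end{theorem}

The proof treats one pair $(X,D)$ at a time, and has two steps.
\begin{enumerate}
\item Just beyond a wall, $(X,cD)$ is destabilized by an lc place of a most
singular basis type divisor. The resulting degeneration has $\alpha$-invariant
bounded below, so it takes place in a projective space of bounded dimension
(Section \ref{sec:bounded}).
\item In that space, the Futaki invariant is linear on a Gr\"obner cone.
Passing to an extremal ray, we separate $c$ from the K-semistable coefficients
by a rational affine function taken from a finite list. Every wall is a zero of
one of these functions (Section \ref{sec:thresholds}).
\end{enumerate}

For the statement on K-moduli, fix $d$, $v$ and a rational number $r>0$. Let
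$\mF$ be the set of pairs $(X,D)$ in which $X$ is a $d$-dimensional $\bQ$-Fano
variety with $(-K_X)^d=v$, the divisor $D\sim_\bQ-rK_X$ is effective and
integral, and $(X,\frac crD)$ is K-semistable for at least one rational
$c\in[0,1)$. This set is log bounded (Lemma \ref{lem:bounded}). Take $m$
sufficiently divisible, and fix Hilbert polynomials $P=(\chi,\tilde\chi)$ for
$X$ and $D$. Let $\mF_m$ parametrize the members of $\mF$ embedded in
$\bP^{N}$ by $|-mK_X|$ with these Hilbert polynomials. Let
$\mF_{m,c}\subset\mF_m$ be the locus where $(X,\frac crD)$ is K-semistable.

The objects in the next theorem are supplied by the general theory, exactly as
in \cite{Zhou23}. The set $\mF_m$ has a scheme structure
\cite[proof of Theorem 2.21]{XZ20}, and $\mF_{m,c}$ is open in it
\cite{BLX22,Xu20}. The stack
$\mM^K_{P,r,c}:=[\mF^{\red}_{m,c}/\PGL(N+1)]$ has a projective good moduli space
$M^K_{P,r,c}$ \cite{ABHLX20,BHLLX21,XZ20,LXZ22}.

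\begin{theorem}[{\cite[Theorem 1.2]{Zhou23}}]\label{thm:moduli}
There are rational numbers $0=c_0<c_1<\dots<c_{k+1}=1$ such that
$\mF^{\red}_{m,c}$, $\mM^K_{P,r,c}$ and $M^K_{P,r,c}$ are independent of the
rational number $c\in(c_j,c_{j+1})$. For $1\le j\le k$ and rational
$0<\epsilon\ll1$, there is a commutative diagram
\[
\begin{tikzcd}[row sep=1.4em]
\mF^{\red}_{m,c_j-\epsilon}\ar[r,hook]\ar[d]&\mF^{\red}_{m,c_j}\ar[d]&
\mF^{\red}_{m,c_j+\epsilon}\ar[l,hook']\ar[d]\\
\mM^K_{P,r,c_j-\epsilon}\ar[r,hook]\ar[d]&\mM^K_{P,r,c_j}\ar[d]&
\mM^K_{P,r,c_j+\epsilon}\ar[l,hook']\ar[d]\\
M^K_{P,r,c_j-\epsilon}\ar[r,"\phi_j^-"]&M^K_{P,r,c_j}&
M^K_{P,r,c_j+\epsilon}\ar[l,"\phi_j^+"']
\end{tikzcd}
\]
in which the hooked arrows are open immersions and the morphisms $\phi_j^\pm$
are projective.
\end{theorem}

The proof in \cite{Zhou23} has two major inputs that we do not use. One is the
constructibility of delta invariants in families \cite{BLX22,Xu20}, which has to
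be extended there to irrational coefficients. The other is the existence of
optimal destabilizations \cite{BLZ22,LXZ22}, which rests on the higher rank
finite generation theorem. The later generalizations \cite{Zhou23b,LZ24,AH26}
also rely on results of these two kinds. Apart from the basic theory of
K-stability and of the minimal model program, our proof of Theorem
\ref{thm:main} needs only Jiang's boundedness theorem and the ACC for log
canonical thresholds. Both are also used in \cite{Zhou23}. In Theorem
\ref{thm:moduli}, openness and finite generation enter only through the facts on
moduli quoted above.

Several ideas are borrowed. The thresholds $l$ and $u$, the approach to a wall
from its unstable side, and the use of the ACC near $c=1$ follow
\cite{Zhou23}; see also \cite{LWX19,ADL24}. The idea of bounding the
$\alpha$-invariant of a central fiber by producing complements on $X$ is from
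\cite{LXZ22}, and the use of doubly compatible bases is from \cite{AZ22}. Step
(2) adapts the finiteness argument of variation of GIT \cite{DH98,Tha96}.
Related arguments on the Hilbert scheme appear in \cite[\S6]{BLZ22} and
\cite{BHLLX21}. The point that I have not seen elsewhere is in step (1): it is
enough to control one linear system on the central fiber, and its degree can be
chosen before the degeneration is. This lets a divisor computing $\delta_p$
replace a divisor computing $\delta$.

\section{Preliminaries}

The ground field is $\bC$, and the terminology for singularities is that of
\cite{KM98}. In Sections 2--4, $X$ is a $\bQ$-Fano variety of dimension $d$, we
write $L:=-K_X$, and $D\sim_\bQ L$ is an effective $\bQ$-divisor. The letter $E$
denotes a prime divisor over $X$, and $A_{X,\Theta}(E)$ is its log discrepancy
with respect to $(X,\Theta)$. For $0\ne s\in H^0(X,nL)$ we put
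$\ord_E(s):=\ord_E(\dv s)$, whether or not $nL$ is Cartier. The associated
graded space of this filtration is denoted by $\gr_E$.

\subsection{Valuative criterion}

Suppose $pL$ is Cartier and $N_p:=h^0(X,pL)>0$. A basis $(s_i)$ of $H^0(X,pL)$
gives a \emph{$p$-basis type divisor} $\frac1{pN_p}\sum_i\dv(s_i)\sim_\bQ L$.
Let $S_p(E)$ be the largest order of such a divisor along $E$. It is attained by
every basis \emph{compatible} with $E$, meaning that its initial forms are a
basis of $\gr_EH^0(X,pL)$. Every subspace of $H^0(X,pL)$ has a basis that
extends to a compatible basis. Put $S(E):=\lim_pS_p(E)>0$ and
\[
\beta_c(E):=A_X(E)-c\ord_E(D)-(1-c)S(E).
\]
These invariants extend by homogeneity to positive multiples of $\ord_E$.

\begin{theorem}\label{thm:valuative}
\begin{enumerate}
\item \textup{\cite{BJ20}} Given $\eta>0$, there is $p_0$ such that
$S_p(E)\le(1+\eta)S(E)$ for all $p\ge p_0$ and all $E$.
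\item \textup{\cite{BJ20}} If $0\le G\sim_\bQ L$, then
$\ord_E(G)\le(d+1)S(E)$.
\item \textup{\cite{Fuj19,Li17}} For rational $c\in[0,1)$, the pair $(X,cD)$ is
a K-semistable log Fano pair if and only if $\beta_c(E)\ge0$ for all $E$.
\end{enumerate}
\end{theorem}

For $c=1$, K-semistability means log canonicity, as in \cite{Zhou23}. This is
again the condition $\beta_1\ge0$. So the K-semistable coefficients are the
rational points of
\[
\Kss(X,D):=\{c\in[0,1]\mid\beta_c(E)\ge0\text{ for all }E\}.
\]
Since $\beta_c(E)$ is affine in $c$, this set is a closed interval, possibly a
point or empty.

\subsection{Boundedness}

Recall that $\alpha(X)$ is the infimum of $\lct(X;G)$ over all
$0\le G\sim_\bQ L$.

\begin{theorem}[\cite{Jiang20}]\label{thm:jiang}
Fix $d$, $v$ and $\alpha_0>0$. The $\bQ$-Fano varieties $Y$ of dimension $d$
with $(-K_Y)^d=v$ and $\alpha(Y)\ge\alpha_0$ form a bounded family. In
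particular, a fixed multiple of $-K_Y$ is very ample for all of them.
\end{theorem}

We use the ACC for log canonical thresholds in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{HMX14}}]\label{thm:acc}
Given positive integers $d$ and $q$, there is $\epsilon(d,q)\in(0,1)$ with the
following property. Let $(\mY,Y)$ be an lc pair of dimension $d+1$ with $Y$
reduced, and let $G\ge0$ be $\bQ$-Cartier with $qG$ integral. If
$(\mY,Y+cG)$ is lc for some $c>1-\epsilon(d,q)$, then $(\mY,Y+G)$ is lc.
\end{theorem}

\subsection{Test configurations}

\begin{definition}
An effective $\bQ$-divisor $\Theta$ on $X$ is \emph{adapted} to $E$ if
$\Theta\sim_\bQ\theta L$ for some $\theta\le1$, the pair $(X,\Theta)$ is lc, and
$A_{X,\Theta}(E)=0$.
\end{definition}

Adding a general effective divisor $\bQ$-linearly equivalent to $(1-\theta)L$
keeps $\Theta$ adapted. Suppose that $E$ has an adapted divisor. Then the Rees
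algebra of $\ord_E$ is finitely generated by \cite{BCHM10}. It defines a normal
test configuration $\mY\to\bA^1_\tau$ of $X$, with integral central fiber $Y$
and with $-K_\mY$ ample; see \cite[Appendix A]{BLX22}.

For a divisor $G$ on $X$, let $G_\mY$ be the closure of $G\times\bC^*$ in $\mY$.
A section $s\in H^0(X,nL)$ extends constantly to a rational section $\bar s$ of
$-nK_\mY$. By \cite[Proposition 4.11]{BHJ17},
\begin{equation}\label{eq:div}
\dv_\mY(\bar s)=(\dv s)_\mY+\bigl(\ord_E(s)-nA_X(E)\bigr)Y.
\end{equation}
In particular, $G_\mY$ is $\bQ$-Cartier whenever $G$ is $\bQ$-linearly
equivalent to a multiple of $L$.

We call $E$ \emph{special} if, in addition, $(\mY,Y)$ is plt. Then $Y$ is a
$\bQ$-Fano variety with the same volume as $X$. For every $n\ge0$, the sheaf
$\mO_\mY(-nK_\mY)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so it
restricts to $\mO_Y(-nK_Y)$. Its $H^1$ is zero by Kawamata--Viehweg vanishing.
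Hence $\bC^*$-eigensections lift from $Y$ to $\mY$. By \eqref{eq:div}, we get an
isomorphism of graded rings
\begin{equation}\label{eq:gr}
\bigoplus_{n\ge0}H^0(Y,-nK_Y)\cong\bigoplus_{n\ge0}\gr_EH^0(X,nL),
\end{equation}
and every $\bC^*$-invariant member of $|-nK_Y|$ has the form $M_\mY|_Y$ with
$M\in|nL|$.

Conversely, take a nontrivial test configuration of $(X,L)$ whose central fiber
is a $\bQ$-Fano variety. Up to a shift, its filtration is that of a divisorial
valuation $\nu$, and its Donaldson--Futaki invariant is $A_X(\nu)-S(\nu)$
\cite[Theorem 5.1 and its proof]{Fuj19}. By the definition of this invariant
through total weights, this says that for sufficiently divisible $p$,
\begin{equation}\label{eq:futaki}
S_p(\nu)=S(\nu)-\frac{A_X(\nu)-S(\nu)}{2p}+O(p^{-2}).
\end{equation}

\subsection{Log Calabi--Yau pairs}

The next two lemmas are known, and we include their short proofs. For the first,
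compare \cite[Appendix A]{BLX22} and \cite[Lemma 2.8]{Zhou23}. The second
combines tie-breaking with Zhuang's characterization of special divisors; see
\cite[\S4]{Xu21}.

\begin{lemma}\label{lem:cy}
Suppose that $E$ has an adapted divisor, and let $\mY$ be its test
configuration. If $\Theta$ is adapted to $E$, then $(\mY,Y+\Theta_\mY)$ is lc.
The converse holds when $0\le\Theta\sim_\bQ L$.
\end{lemma}

\begin{proof}
For both claims we may assume $\Theta=\frac1n\dv(s)$ with $s\in H^0(X,nL)$. Put
$a:=A_{X,\Theta}(E)$. By \eqref{eq:div}, the rational pluri-anticanonical
section $\tau^{n(1+a)}\bar s$ defines the boundaries of both
\[
(\mY,\,Y+\Theta_\mY)\qquad\text{and}\qquad
\bigl(X\times\bA^1,\,(1+a)X\times\{0\}+\Theta\times\bA^1\bigr).
\]
So these pairs are crepant birational over $\bA^1$. The second is lc if and only
if $(X,\Theta)$ is lc and $a\le0$, that is, if and only if $\Theta$ is adapted
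to $E$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $0\le\Theta\sim_\bQ\theta L$ with $\theta<1$. If $(X,\Theta)$ is lc but not
klt, then one of its lc places is special.
\end{lemma}

\begin{proof}
Take a log resolution $\mu$ of $(X,\Theta)$ with
$\mu^*L\sim_\bQ H+\sum e_iE_i$. Here $H$ is a general effective ample
$\bQ$-divisor, all $e_i>0$, and the $E_i$ are the exceptional divisors and the
components of $\mu_*^{-1}\Theta$. Consider the ratios $e_i/A_X(E_i)$ for those
$E_i$ that are lc places of $(X,\Theta)$. After perturbing the $e_i$, their
maximum $\rho$ is attained at only one divisor $E$. For rational $0<\eta\ll1$,
the divisor
\[
\Theta':=(1-\rho\eta)\Theta+\eta\,\mu_*\Bigl(H+\sum e_iE_i\Bigr)
\]
is adapted to $E$, the class $L-\Theta'$ is ample, and $E$ is the only lc place
of $(X,\Theta')$. Hence, for any $0\le G\sim_\bQ L$ and rational
$0<\eta'\ll1$, the divisor
\[
\Bigl(1-\eta'\frac{\ord_E(G)}{A_X(E)}\Bigr)\Theta'+\eta'G
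\]
is also adapted to $E$. By Lemma \ref{lem:cy}, $(\mY,Y)$ is lc and no such
$G_\mY$ contains an lc center of $(\mY,Y)$.

Every lc center $W$ is $\bC^*$-invariant and lies in $Y$. If $W\ne Y$, then some
eigensection of a multiple of $-K_\mY$ vanishes on $W$ but not on $Y$. Its
divisor is a multiple of some $G_\mY$, a contradiction. So $(\mY,Y)$ is plt.
\end{proof}

\section{Boundedness of destabilizing degenerations}\label{sec:bounded}

We first show that one linear system with enough sections controls the
$\alpha$-invariant. The method is the usual one for effective non-vanishing.
Statements in a similar spirit are in \cite[\S5]{BJ20} and
\cite[Proposition 7.13]{Bir19}. It is essential here that $kK_Y$ need not be
Cartier.

\begin{lemma}\label{lem:alpha}
Let $Y$ be a $\bQ$-Fano variety of dimension $d$. Let $a\ge1$ be real, let $k$
be a positive integer, and put $n:=(d+1)k$. Suppose that
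\[
h^0(Y,-kK_Y)>(adk+1)^{d-1}\qquad\text{and}\qquad
\lct(Y;M)\ge\frac1{an}\ \text{ for all }M\in|-nK_Y|.
\]
Then $\alpha(Y)\ge\frac1{(d+2)a}$.
\end{lemma}

\begin{proof}
We claim that the rational map $\varphi$ given by $|-kK_Y|$ is generically
finite. If not, its image has dimension at most $d-1$. For general $y\in Y$,
vanishing to order greater than $adk$ at the smooth point $\varphi(y)$ of the
image then imposes at most $(adk+1)^{d-1}$ conditions. So some
$M_0\in|-kK_Y|$ has multiplicity greater than $adk$ at $y$. This gives
$\lct(Y;(d+1)M_0)<\frac1{an}$, a contradiction.

Now let $0\le G\sim_\bQ-K_Y$, and let $F$ be a prime divisor over $Y$. Take a
log resolution $\mu\colon Z\to Y$ of $(Y,G)$ that resolves $\varphi$ and on
which $F$ is a divisor. For a general $M_0\in|-kK_Y|$ we have
$\mu^*M_0=H+\Phi$, where $H\ge0$ is big and base point free and $\Phi\ge0$. The
$\bQ$-divisor
\[
Q:=\mu^*\bigl(-(k+1)K_Y-kG\bigr)\sim_\bQ\mu^*(-K_Y)
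\]
is nef and big, and its fractional part has simple normal crossing support. By
Kawamata--Viehweg vanishing, $h^0(K_Z+\lceil Q\rceil+jH)$ is a polynomial of
degree exactly $d$ in $j\ge0$. It is therefore nonzero for some
$j\in\{0,\dots,d\}$. Since $H\ge0$, it is nonzero for $j=d$.

Choose $M_Z\in|K_Z+\lceil Q\rceil+dH|$. Then
$M:=\mu_*M_Z+\lfloor kG\rfloor+d\mu_*\Phi$ belongs to $|-nK_Y|$, and
\[
\mu^*M=M_Z+k\mu^*G+d\Phi-K_{Z/Y}-(\lceil Q\rceil-Q),
\]
because the two sides are $\bQ$-linearly equivalent and have the same
pushforward. Comparing coefficients of $F$ gives
\[
k\ord_F(G)-A_Y(F)\le\ord_F(M)\le an\,A_Y(F).
\]
Hence $\ord_F(G)\le(d+2)a\,A_Y(F)$.
\end{proof}

For $c\in[0,1)$, define
\[
f(c):=\inf_E\frac{A_X(E)-c\ord_E(D)}{S(E)}.
\]
Thus $c\in\Kss(X,D)$ if and only if $f(c)\ge1-c$. When $(X,cD)$ is a log Fano
pair, $f(c)=(1-c)\delta(X,cD)$.

\begin{proposition}\label{prop:bounded}
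Let $c\in[0,1)$ be rational, and suppose $0<f(c)<1-c$. Then there is a special
divisor $E$ over $X$, with test configuration $\mY$ and central fiber $Y$, such
that
\[
\beta_c(E)<0,\qquad(\mY,Y+cD_\mY)\text{ is lc},\qquad
\alpha(Y)\ge\frac{f(c)}{(d+2)2^{d+2}}.
\]
\end{proposition}

\begin{proof}
Put $a:=2^{d+2}/f(c)$. Since $N_k$ grows like $k^d$, we can fix $k$ such that
$kL$ is Cartier and $N_k>(adk+1)^{d-1}$. Put $n:=(d+1)k$.

The pair $(X,cD)$ is klt because $f(c)>0$. For $p=2jn$ with $j\ge1$, let
\[
\lambda_p:=\min_\Gamma\lct(X,cD;\Gamma)=\inf_E\frac{A_{X,cD}(E)}{S_p(E)},
\]
where $\Gamma$ runs over the $p$-basis type divisors. The minimum exists because
the log canonical threshold takes finitely many values on a bounded family of
divisors. As $j\to\infty$, we have $N_{p/2}/N_p\to2^{-d}$, and
$\lambda_p\to f(c)$ by Theorem \ref{thm:valuative}(1). Using that theorem again,
fix $j$ so large that
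\begin{equation}\label{eq:choice}
\lambda_p<1-c,\qquad\lambda_pS_p(E)<(1-c)S(E)\ \text{ for all }E,\qquad
\frac{\lambda_pN_{p/2}}{2N_p}\ge\frac1a.
\end{equation}

Let $\Gamma$ attain the minimum. By Lemma \ref{lem:special}, the pair
$(X,cD+\lambda_p\Gamma)$ has a special lc place $E$. Then
\[
A_{X,cD}(E)=\lambda_p\ord_E(\Gamma)\le\lambda_pS_p(E)\le A_{X,cD}(E),
\]
so equality holds throughout, and $\beta_c(E)<0$ by \eqref{eq:choice}. Moreover,
$cD+\lambda_p\Gamma'$ is adapted to $E$ for \emph{every} $p$-basis type divisor
$\Gamma'$ whose basis is compatible with $E$. By Lemma \ref{lem:cy},
\begin{equation}\label{eq:lc}
(\mY,\,Y+cD_\mY+\lambda_p\Gamma'_\mY)\text{ is lc for all such }\Gamma'.
\end{equation}

It remains to bound $\alpha(Y)$. Let $M=\dv(s)\in|nL|$. Choose a compatible
basis of $H^0(X,pL)$ containing a basis of the subspace
$s^j\cdot H^0(X,jnL)$. Its basis type divisor $\Gamma'$ satisfies
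\[
\lambda_p\Gamma'\ge\lambda_p\frac{jN_{p/2}}{pN_p}M\ge\frac1{an}M.
\]
By \eqref{eq:lc} and adjunction, $\lct(Y;M_\mY|_Y)\ge\frac1{an}$. So this bound
holds for every $\bC^*$-invariant member of $|-nK_Y|$. An arbitrary member
specializes under $\bC^*$ to an invariant one, so it satisfies the same bound by
lower semicontinuity of the log canonical threshold. Finally,
$h^0(Y,-kK_Y)=N_k$ by \eqref{eq:gr}. Lemma \ref{lem:alpha} now gives
$\alpha(Y)\ge\frac1{(d+2)a}$.
\end{proof}

\begin{remark}
Lemma \ref{lem:special} and the proofs in this section serve only to avoid
higher rank finite generation. A reader who grants optimal destabilization
\cite{BLZ22,LXZ22}, as \cite{Zhou23} does, may skip them. That theorem gives a
special divisor $E$ computing $\delta(X,cD)$, with $(\mY,Y+cD_\mY)$ plt and
$\delta(Y,cD_\mY|_Y)=\delta(X,cD)$. Hence $\delta(Y)\ge f(c)$ and
$\alpha(Y)\ge f(c)/(d+1)$.
\end{remark}

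\section{Finiteness and rationality of the two thresholds}\label{sec:thresholds}

We now replace a bounded destabilizing degeneration by one of finitely many
linear inequalities.

\begin{proposition}\label{prop:linear}
Fix $d$, $v$, a positive integer $q$, and $\alpha_0>0$. There is a finite set
$\Lambda$ of affine functions $\bR\to\bR$ with rational coefficients that has
the following property. Suppose $L^d=v$ and $qD\in|qL|$. Let $E$ be a special
divisor over $X$ whose central fiber $Y$ satisfies $\alpha(Y)\ge\alpha_0$. If
$\beta_c(E)<0$, then some $\ell\in\Lambda$ is negative at $c$ and non-negative
on $\Kss(X,D)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:jiang}, there are a multiple $m$ of $q$ and an integer $e$,
depending only on $d,v,q,\alpha_0$, with the following property. The divisor
$-mK_Y$ is very ample, and its section ring is generated by at most $e$ elements
of degree one, with relations generated in degrees at most $e$. By
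\eqref{eq:gr}, this ring is $\gr_ER$, where $R:=\bigoplus_kH^0(X,kmL)$.

Choose a basis $s_0,\dots,s_N$ of $H^0(X,mL)$ compatible with $E$ and such that
$\dv(s_0)=mD$. Its initial forms generate $\gr_ER$, so it generates $R$. In
particular, $mL$ is very ample, and the numbers $w_i:=\ord_E(s_i)$ are integers
with minimum $0$. We can write
\[
R=\bC[x_0,\dots,x_N]/I,\qquad\gr_ER=\bC[x_0,\dots,x_N]/J,\qquad J=\ini_w(I),
\]
where $\ini_w$ takes the terms of lowest $w$-weight. Note that $w\ne0$, since
$\ord_E$ is nontrivial.

Let $\sigma$ be the set of $z\in\bR^{N+1}$ such that $\langle\gamma,z\rangle$
and $\langle\gamma,w\rangle$ have the same sign ($+$, $0$ or $-$) for all
$\gamma\in\{-e,\dots,e\}^{N+1}$. It is a relatively open rational polyhedral
cone in $\bR_{\ge0}^{N+1}$, and it has only finitely many possibilities.

Let $z\in\sigma$ be integral. Then $\ini_z(g)=\ini_w(g)$ for every polynomial
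$g$ of degree at most $e$, so $J\subset\ini_z(I)$. Both ideals have the Hilbert
function of $I$, so they are equal. Thus the weights $z$ define a test
configuration of $X$ with the same central fiber $Y$. Since $z\ne0$ and
$\min_iz_i=0$, the filtration of $R$ by $z$-weight is that of a divisorial
valuation $\nu_z$, with $\nu_z(s_i)=z_i$. In particular, $\nu_z(D)=z_0/m$.

Let $J'$ be the lexicographic initial ideal of $J$. This monomial ideal is
generated in degrees bounded in terms of $e$ \cite{Dube90}, so it too has only
finitely many possibilities. The monomials outside $J'$ form a basis of
$\bC[x]/J$. Hence they form a basis of $R$ that is compatible with every
$\nu_z$. If $b_k$ is the average exponent vector of those of degree $k$, then
\[
S_{km}(\nu_z)=\frac{\langle b_k,z\rangle}{km}.
\]
For $k\gg0$, the number of these monomials and the sum of their exponent vectors
are polynomials in $k$ with rational coefficients. So
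$\frac{b_k}{km}=\xi-\frac{\zeta}{2km}+O(k^{-2})$, where
$\xi,\zeta\in\bQ^{N+1}$ depend only on $J'$ and $m$. Comparing with
\eqref{eq:futaki}, we get $S(\nu_z)=\langle\xi,z\rangle$ and
$A_X(\nu_z)-S(\nu_z)=\langle\zeta,z\rangle$. Therefore, for all real $y$,
\[
\beta_y(\nu_z)=\ell_z(y),\qquad\text{where}\quad
\ell_z(y):=\langle\zeta,z\rangle+y\Bigl(\langle\xi,z\rangle-\frac{z_0}m\Bigr).
\]

The function $\ell_z$ is defined for all $z\in\bR^{N+1}$ and is linear in $z$.
It is non-negative on $\Kss(X,D)$ for integral $z\in\sigma$. By scaling and
continuity, the same holds for all $z\in\bar\sigma$. The vector $w$ is a
non-negative combination of the primitive generators of the extremal rays of
$\bar\sigma$, and $\ell_w(c)=\beta_c(E)<0$. So $\ell_z(c)<0$ for one of these
generators $z$. We take $\Lambda$ to consist of the functions $\ell_z$ for all
possible $J'$ and $\sigma$ and all these generators.
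\end{proof}

\begin{theorem}\label{thm:endpoints}
Let $b\in(0,1)$ be an endpoint of $\Kss(X,D)$, and suppose that $qD$ is
integral.
\begin{enumerate}
\item We have $b\le1-\epsilon(d,q)$, with $\epsilon(d,q)$ as in Theorem
\ref{thm:acc}.
\item If moreover $L^d=v$ and $qD\in|qL|$, then $b$ lies in a finite set of
rational numbers depending only on $d$, $v$ and $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose rational numbers $b_i\in(0,1)\setminus\Kss(X,D)$ tending to $b$. By
Theorem \ref{thm:valuative}(2), after discarding finitely many terms,
\[
1-b_i>f(b_i)\ge f(b)-(d+1)|b_i-b|\ge\frac{1-b}2.
\]
Let $E_i$, $\mY_i$ and $Y_i$ be given by Proposition \ref{prop:bounded} for
$c=b_i$.

(1) Suppose $b>1-\epsilon(d,q)$. For $i\gg0$, the pair
$(\mY_i,Y_i+D_{\mY_i})$ is lc by Theorem \ref{thm:acc}. Then $A_{X,D}(E_i)=0$ by
Lemma \ref{lem:cy}, and so $\beta_c(E_i)=(1-c)\beta_0(E_i)$ for all $c$. This
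function is negative at $b_i$, hence also at $b$. That contradicts
$b\in\Kss(X,D)$.

(2) By (1), we have
$\alpha(Y_i)\ge\alpha_0:=\epsilon(d,q)/\bigl((d+2)2^{d+3}\bigr)$. Proposition
\ref{prop:linear} gives $\ell_i\in\Lambda$ with $\ell_i(b_i)<0\le\ell_i(b)$.
Since $\Lambda$ is finite, one function $\ell$ occurs for infinitely many $i$.
It is non-constant, and letting $i\to\infty$ gives $\ell(b)=0$. So $b$ is the
zero of a non-constant member of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $q$ such that $qK_{\mX/B}$ and $q\mD$ are Cartier and their sum is
linearly trivial over $B$. Then $q\mD_t\in|-qK_{\mX_t}|$ for all $t$. The volume
of $\mX_t$ is locally constant, so it takes finitely many values. Write
\[
\Kss(\mX_t,\mD_t)=[l(t),u(t)],
\]
and put $l(t)=u(t)=-\infty$ if this set is empty. Then
$B_c=\{t\mid l(t)\le c\le u(t)\}$. By Theorem \ref{thm:endpoints}(2), the finite
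values of $l$ and $u$, together with $0$ and $1$, form a finite set of rational
numbers $c_0<\dots<c_{k+1}$. The remaining assertions follow from this
description of $B_c$.
\end{proof}

\section{Application to K-moduli}

We return to the set $\mF$ of the introduction, where $D\sim_\bQ-rK_X$ is
integral.

\begin{lemma}\label{lem:bounded}
The set $\mF$ is log bounded, and there is a positive integer $q$ such that
$\frac qrD\in|-qK_X|$ for all $(X,D)\in\mF$.
\end{lemma}

\begin{proof}
Let $q_0$ be the numerator of $r$, so that $\frac{q_0}rD$ is integral, and put
$\epsilon_0:=\epsilon(d,q_0)$. The left endpoint $b$ of $\Kss(X,\frac1rD)$ is
less than $1$, so $b\le1-\epsilon_0$ by Theorem \ref{thm:endpoints}(1). Thus
$A_X(E)\ge(1-b)S(E)\ge\epsilon_0S(E)$ for all $E$. By Theorem
\ref{thm:valuative}(2), $\alpha(X)\ge\epsilon_0/(d+1)$. By Theorem
\ref{thm:jiang}, $X$ is bounded and $-m_0K_X$ is very ample for a fixed $m_0$.
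The degree of $D$ in this embedding is fixed, so $\mF$ is log bounded.

Let $n$ be the order of the Weil divisor $q_0(K_X+\frac1rD)$ in the class group.
The associated cyclic cover $X'\to X$ is connected of degree $n$ and \'etale in
codimension one. So $X'$ is a $\bQ$-Fano variety of volume $nv$, and $m_0K_{X'}$
is Cartier. The $\bQ$-Fano varieties of dimension $d$ with $m_0K$ Cartier form a
bounded family \cite[Corollary 1.8]{HMX14}. Hence $n$ is bounded, which gives
$q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
By Lemma \ref{lem:bounded} and Theorem \ref{thm:endpoints}(2), there are
rational numbers $0=c_0<\dots<c_{k+1}=1$ that include the endpoints of
$\Kss(X,\frac1rD)$ for every $(X,D)\in\mF$. So the $\PGL(N+1)$-invariant open
subsets $\mF_{m,c}\subset\mF_m$ are constant on each $(c_j,c_{j+1})$, and
$\mF_{m,c_j\pm\epsilon}\subset\mF_{m,c_j}$. Taking reduced structures and
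quotient stacks gives the first two rows of the diagram.

A good moduli space is universal for maps to algebraic spaces
\cite[Theorem 6.6]{Alp13}. Therefore $M^K_{P,r,c}$ is also constant on each
$(c_j,c_{j+1})$, and the open immersions of stacks induce the morphisms
$\phi_j^\pm$. These are morphisms between projective schemes, so they are
projective.
\end{proof}

\end{document}
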